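# Pure universality of the lattice of truth definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruza and Łełyk proved that the conservative definitions of truth for arithmetic, ordered by definability, form a distributive lattice cDEF into which every countable distributive lattice embeds. We determine which countable distributive lattices embed into cDEF *purely*, that is, without any new finite system of equations becoming solvable. They are exactly those whose primitive positive types are recursively enumerable. Consequently, every finite distributive lattice is a retract of cDEF, and every countable bounded distributive lattice is a homomorphic image of it. These results hold below every element of cDEF. Under projective determinacy, they fail in some nondegenerate interval. We also show that no nondegenerate interval is a Boolean algebra, which answers a question of Gruza and Łełyk, and that the first-order theory of cDEF is recursively isomorphic to true arithmetic.

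## 1 Introduction

This paper asks which algebraic configurations can be realized by definitions of truth. A *definition of truth* is a consistent sentence extending $\mathrm{EA}=I\Delta_0+\exp$ that proves, for some formula $\Theta$, all the biconditionals $\Theta(\ulcorner\varphi\urcorner)\leftrightarrow\varphi$ with $\varphi$ arithmetical. Write $\alpha\le\beta$ if $\beta$ proves a translation of $\alpha$ that leaves the arithmetical symbols unchanged. Modulo mutual definability, the definitions of truth form a partial order DEF. Those that are conservative over EA form a distributive lattice cDEF. The main theorem of Gruza and Łełyk [GŁ] says that every countable distributive lattice embeds into cDEF.

Their embeddings pass through a Boolean algebra, and so lose much of the structure of the embedded lattice. For instance, the middle element of a three-element chain acquires a relative complement. An embedding $K\to L$ is *pure* if nothing of this kind happens: every finite system of lattice equations with parameters from $K$ that is solvable in $L$ is already solvable in $K$. The *pp-type* of a tuple records which systems are solvable over it. Our main result is the following.

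**Main Theorem.** *Let $L$ be* cDEF *or $\{\gamma\in\mathrm{cDEF}:\gamma\le\beta\}$ for some $\beta\in\mathrm{cDEF}$.*

1. *A countable distributive lattice embeds purely into $L$ if and only if the pp-type of each of its finite tuples is r.e.*
2. *Every finite distributive lattice is a retract of $L$.*
3. *Every countable bounded distributive lattice is a homomorphic image of $L$.*

The theorem of [GŁ] follows by applying part 1 to the countable atomless Boolean algebra. Three natural strengthenings of our result fail. Some countable distributive lattices have no pure embedding into cDEF (Example 2.4). Some computable bounded ones are not retracts of it (Proposition 4.4). Finally, assuming projective determinacy, each of the three parts fails for a certain nondegenerate interval of cDEF (Theorem 4.5).

We also prove that no nondegenerate interval of DEF is Boolean, which answers Question 4 of [GŁ]. Moreover, each such interval, and cDEF itself, has a first-order theory recursively isomorphic to true arithmetic (Theorem 4.3).

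Besides [GŁ], we draw on several earlier works. Truth definitions that become trivial when a search succeeds come from Pakhomov and Visser [PV]. The use of structural Ramsey theory to construct types in arithmetic goes back to Abramson and Harrington [AH], and our back-and-forth argument in a cut is of the kind used by Kossak [Ko]. Density of the definability order, which answers Question 3 of [GŁ], already follows from the theorems of Andrews and Sorbi [AS] on effectively inseparable lattices, and we claim no novelty for it. Our route to true arithmetic, through a theorem of Nies [Ni], is the one taken by Shavrukov [Sh] for lattices of $\Sigma_n$ sentences.

Section 2 fixes notation. Section 3 proves the Main Theorem. Section 4 treats intervals and the limits of the Main Theorem, with one lemma deferred to the appendix. Section 5 lists what remains open.

## 2 Preliminaries

### 2.1 Arithmetical Preliminaries

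We identify EA with a finite axiomatization of it in the arithmetical language $\mathcal L_A$. We use the usual coding of finite sets, sequences and syntax in EA, and its satisfaction formula for $\Delta_0$ formulae [HP]. The $n$-th partial computable function is $\{n\}$. It is represented so that if $\{n\}(t)=m$, then
$$\mathrm{EA}\vdash\forall y\,\bigl(\{\underline n\}(\underline t)=y\leftrightarrow y=\underline m\bigr).$$
Let $\xi_n(x)$ be the formula $\{\underline n\}(x)=1$.

### 2.2 Definability

Consider all sentences, consistent or not, that imply EA and use finitely many relation symbols besides those of $\mathcal L_A$. A *translation* replaces these extra symbols by parameter-free formulae. We write $\alpha\le\beta$ if $\beta$ proves some translation of $\alpha$; this is the relation $\lhd$ of [GŁ]. It is r.e. Let $\mathcal D$ be the quotient by mutual definability. We do not distinguish a sentence from its class.

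A *structure* is an expansion of a model of EA to any language. A structure $\mathcal A$ *defines* $\alpha$ if it satisfies some translation of $\alpha$. Put
$$v_{\mathcal A}(\alpha)=\begin{cases}0&\text{if $\mathcal A$ defines $\alpha$,}\\ 1&\text{otherwise.}\end{cases}$$
Let $\alpha\sqcap\beta$ be $\alpha\vee\beta$. Let $\alpha\sqcup\beta$ be the conjunction of $\alpha$ and $\beta$ after their extra symbols have been made disjoint.

**Lemma 2.1.** *We have $\alpha\le\beta$ iff $v_{\mathcal A}(\alpha)\le v_{\mathcal A}(\beta)$ for all $\mathcal A$. Moreover, $\langle\mathcal D,\sqcap,\sqcup\rangle$ is a distributive lattice, and each $v_{\mathcal A}$ is a homomorphism into the lattice $2=\{0<1\}$.*

*Proof.* One direction follows by composing translations. Conversely, if every model of $\beta$ defines $\alpha$, then by compactness $\beta$ proves a finite disjunction of translations of $\alpha$. Definition by cases combines these into one translation. Finally, $v_{\mathcal A}$ sends $\sqcap$ to minimum and $\sqcup$ to maximum, which gives the remaining claims. ∎

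By [GŁ], cDEF is a sublattice of $\mathcal D$. Both DEF and cDEF are convex in $\mathcal D$, since having a truth formula passes upwards, while consistency and conservativity pass downwards. For $\alpha\le\beta$, the map
$$\delta\longmapsto(\delta\sqcup\alpha)\sqcap\beta \tag{1}$$
is a retraction of $\mathcal D$ onto $[\alpha,\beta]$.

### 2.3 Axiomatic Theories of Truth

Let $\mathrm{CT}^-(x)$ say that the predicate $T$ obeys Tarski's clauses for arithmetical sentences of depth at most $x$. Put
$$\tau_n:=\mathrm{EA}\wedge\forall x\,\bigl(\forall y\le x\,\neg\xi_n(y)\to\mathrm{CT}^-(x)\bigr).$$

**Fact 2.2** (cf. [PV, GŁ]). *Let $\{n\}$ be total, with values in $\{0,1\}$. If it takes the value $1$, then $\tau_n\le\mathrm{EA}$. Otherwise $\tau_n\sqcap\beta\in\mathrm{cDEF}$ for every $\beta\in\mathrm{cDEF}$.*

*Proof.* If $\{n\}(s)=1$, then $\tau_n$ follows from $\mathrm{EA}+\mathrm{CT}^-(\underline s)$, which EA defines by a partial truth predicate. Otherwise $\tau_n$ proves every $\mathrm{CT}^-(\underline s)$, and hence all Tarski biconditionals. Then $\tau_n\vee\beta$ has a truth formula defined by cases, and it is conservative because $\beta$ is. ∎

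**Fact 2.3.** *An expansion of a model $M$ of* EA *by constants defines no definition of truth.*

*Proof.* Suppose it defines $\beta$, which has truth formula $\Theta$. Let $\beta^*(\bar z)$ and $\Theta^*(x,\bar z)$ be their translations, with the constants replaced by variables $\bar z$. Then the arithmetical formula $\exists\bar z\,(\beta^*(\bar z)\wedge\Theta^*(x,\bar z))$ satisfies all Tarski biconditionals in $M$. This contradicts Tarski's theorem. ∎

### 2.4 Algebraic Preliminaries

Lattices are nonempty, and homomorphisms need not preserve bounds. For a poset $Q$, let $\mathrm{Mon}(Q)$ be the lattice of monotone maps $Q\to2$. We use Birkhoff duality: every finite distributive lattice has this form, and for finite $Q,Q'$ the bound-preserving homomorphisms $\mathrm{Mon}(Q)\to\mathrm{Mon}(Q')$ are induced by monotone maps $Q'\to Q$.

A *pp-formula* is an existentially quantified finite conjunction of lattice equations. Homomorphisms preserve pp-formulae. The *pp-type* of a tuple is the set of pp-formulae it satisfies. A homomorphism $f:K\to L$ is a *pure embedding* if $L\models\varphi(f\bar a)$ implies $K\models\varphi(\bar a)$ for every pp-formula $\varphi$. Such an $f$ is injective. We call $K$ a *retract* of $L$ if there are homomorphisms $f:K\to L$ and $r:L\to K$ with $rf=\mathrm{id}$.

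**Example 2.4** (a pp-type that is not r.e.). Order $\mathbb Z$ by putting each even number below its two neighbours, and order $\mathbb Z/4n$ likewise. View $F_n=\mathrm{Mon}(\mathbb Z/4n)$ as the sublattice of $\mathrm{Mon}(\mathbb Z)$ consisting of the maps of period $4n$. Let $\bar a$ list $F_1$, and let the pp-formula $\varphi_q(\bar x)$ say that some homomorphism defined on $F_q$ sends $\bar a$ to $\bar x$.

By duality, $F_n\models\varphi_q(\bar a)$ iff there is a monotone $h:\mathbb Z/4n\to\mathbb Z/4q$ with $h(i)\equiv i\pmod 4$. Such a map must satisfy $h(i+1)=h(i)+1$, so it exists iff $q\mid n$.

For a set $X$ of primes, let $K_X$ be the union of those $F_n$ for which all prime factors of $n$ lie in $X$. For prime $q$ we have $K_X\models\varphi_q(\bar a)$ iff $q\in X$. So if $X$ is not r.e., neither is the pp-type of $\bar a$ in $K_X$.

For $s\in\omega$, an *$s$-graph* is a linear order with $s+1$ symmetric irreflexive binary relations. Equivalently, each pair of distinct vertices has a *colour* in $2^{s+1}$. Embeddings preserve order and colours.

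**Fact 2.5** (Nešetřil–Rödl [NR], Abramson–Harrington [AH]). *For all finite $s$-graphs $H$ and $G$ there is a finite $s$-graph $G'$ with the following property. Whenever the copies of $H$ in $G'$ are divided into two classes, some copy of $G$ in $G'$ has all its copies of $H$ in one class.*

## 3 Structure of the Definability Order

We first build a model of EA in which naming a finite graph makes only its subgraphs definable. This lets us realize any finite poset by expansions of the model. A fixed-point argument then transfers the information to $\mathcal D$.

### 3.1 A Model with Indiscernible Graphs

Fix an $\omega$-saturated model $N\models\mathrm{PA}+\neg\mathrm{Con}_{\mathrm{PA}}$ whose complete theory is an arithmetical set. (The last condition is needed only in the appendix.) Let $a_0$ be its least proof of a contradiction from PA, and let $a_{n+1}=2^{a_n}$. Put
$$M=\{x\in N: x<a_n\text{ for some }n\in\omega\}.$$
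This cut is a model of EA, and $\Delta_0$ formulae are absolute between $M$ and $N$.

Let $\Omega(x)$ say that every number can be exponentiated $x$ times in succession. EA proves $\Omega(\underline n)$ for each $n$, and $\Omega$ defines $\omega$ in $M$. Since $a_0$ is definable in $M$, so is the function $n\mapsto a_n$.

For a tuple $\bar b$ from $M$, let $\mathrm{tp}_0(\bar b)$ be the set of $\Delta_0$ formulae with parameters among the $a_n$ that $\bar b$ satisfies.

**Lemma 3.1.** *Suppose $\mathrm{tp}_0(\bar b)=\mathrm{tp}_0(\bar b')$. For every $c\in M$ there is $c'\in M$ with $\mathrm{tp}_0(\bar b,c)=\mathrm{tp}_0(\bar b',c')$. Consequently $\bar b$ and $\bar b'$ satisfy the same formulae in $M$.*

*Proof.* Let $c<a_k$. If $\theta$ is a finite conjunction from $\mathrm{tp}_0(\bar b,c)$, then $\exists x<a_k\,\theta$ belongs to $\mathrm{tp}_0(\bar b)=\mathrm{tp}_0(\bar b')$. So the requirements on $c'$ are finitely satisfiable below $a_k$. Each $a_n$ is definable in $N$, so they form a type over $\bar b'$, which $N$ realizes. The last claim follows by induction on formulae. ∎

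For $s\in\omega$, make $N$ into an $s$-graph: for $x<y$ and $i\le s$, coordinate $i$ of the colour of $\{x,y\}$ is bit number $\langle x,i\rangle$ of $y$. Call a subset of $N$ *large* if it contains a copy of every standard finite $s$-graph. Choosing vertices one at a time shows that $\omega$ is large.

**Lemma 3.2** (Indiscernibility lemma). *There are sets $A_s$, defined in $M$ from $s\in\omega$ by a single formula, such that:*

1. *$A_s$ is large;*
2. *increasing tuples from $A_s$ that induce isomorphic $s$-graphs satisfy the same formulae in $M$;*
3. *if $H\subseteq A_s$ is finite, no element of $A_s\setminus H$ is definable in $M$ with parameters from $H$.*

*Proof.* List computably all $\Delta_0$ formulae $\theta_0,\theta_1,\dots$ with parameters among the $a_n$. Call a set *$\theta$-homogeneous* if, on increasing tuples from it, the truth value of $\theta$ depends only on the isomorphism type of the induced $s$-graph.

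The *rank* of a coded set $B\subseteq[0,a_0)$ is the greatest $k\le a_0$ such that, in the sense of $N$, every $s$-graph with at most $k$ vertices embeds into $B$. Thus $B$ is large iff its rank is nonstandard. Put $B_0=[0,a_0)$. Among the coded $\theta_n$-homogeneous subsets of $B_n$ of greatest rank, let $B_{n+1}$ be the one with least code.

Suppose $B_n$ is large. Apply Fact 2.5 once for each of the finitely many isomorphism types of tuples of the arity of $\theta_n$. This shows that $B_n$ contains a $\theta_n$-homogeneous copy of any given finite $s$-graph. So $B_n$ has homogeneous coded subsets of arbitrarily large standard rank, and $B_{n+1}$ is large. Hence all the $B_n$ are large.

The definition of $B_{n+1}$ from $B_n$ uses only quantifiers bounded by a fixed $a_k$ and the evaluation of $\theta_n$, which $M$ performs with its $\Delta_0$ satisfaction formula. Since $M$ codes all sequences of standard length, it defines $(s,n)\mapsto B_n$. Therefore it defines
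$$A_s:=\bigcap_{n\in\omega}B_n$$
uniformly in $s$.

The code of each $B_n$ is definable in $N$, so $\omega$-saturation gives (1). Tuples as in (2) have the same $\mathrm{tp}_0$, so Lemma 3.1 gives (2).

For (3), suppose that $\varphi(x,H)$ defines $b\in A_s\setminus H$. Extend the graph $H\cup\{b\}$ by a vertex immediately after $b$ that has the same colours to $H$ as $b$ has. By (1), this graph has a copy $H'\cup\{b',b''\}$ in $A_s$. By (2), each of $b'$ and $b''$ is the unique solution of $\varphi(x,H')$, a contradiction. ∎

Order $2^{s+1}$ coordinatewise, and let $P\subseteq2^{s+1}$ contain the constant vectors $\mathbf 0$ and $\mathbf 1$. Call a finite $s$-graph *regular* if all its colours lie in $P$ and each subgraph with at least two vertices has a least colour. Define its *label* by
$$\ell_P(H)=\begin{cases}\mathbf 1&\text{if }|H|\le1,\\ \text{the least colour of }H&\text{if $|H|\ge2$ and $H$ is regular,}\\ \mathbf 0&\text{otherwise.}\end{cases}$$

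**Lemma 3.3** (Labelling lemma). *The values of $\ell_P$ lie in $P$, and $\ell_P(H')\le\ell_P(H)$ whenever $H$ embeds into $H'$. There are finite $s$-graphs $H_p$, for $p\in P$, such that $\ell_P(H_p)=p$ and $H_q$ embeds into $H_p$ whenever $p\le q$.*

*Proof.* The first sentence holds because subgraphs of regular graphs are regular. Define $H_p$ by downward recursion on $p$. It consists of one new vertex followed by disjoint copies of the graphs $H_q$ with $q\in P$, $q>p$. Each pair that does not lie within one of these copies gets colour $p$.

By induction, all colours of $H_p$ lie in $P$ and are $\ge p$. A subgraph with at least two vertices either lies within one copy or has least colour $p$. So $H_p$ is regular and has label $p$. ∎

### 3.2 Main Result

**Proposition 3.4.** *Let $K$ be a distributive lattice presented by generators $x_0,x_1,\dots$ and an r.e. set of equations. For every $\beta\in\mathrm{cDEF}$ there is a pure embedding $K\to\mathcal D$ whose range lies in* cDEF *below $\beta$.*

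*Proof.* List the equations computably as $\rho_0,\rho_1,\dots$, inserting trivial equations so that $\rho_t$ involves only $x_0,\dots,x_t$. Let $K_s$ be the finite distributive lattice with generators $x_0,\dots,x_s$ and relations $\rho_0,\dots,\rho_s$. Let $P_s\subseteq2^{s+1}$ be the set of solutions of these relations in $2$. It contains $\mathbf 0$ and $\mathbf 1$.

We identify $K_s$ with
$$\{g\in\mathrm{Mon}(P_s):g(\mathbf 0)=0,\ g(\mathbf 1)=1\}, \tag{2}$$
the generator $x_i$ being the projection $p\mapsto p_i$. This is legitimate because homomorphisms into $2$ separate the elements of $K_s$, and each $g$ in (2) equals $\max_{g(p)=1}\min_{p_i=1}x_i$.

*The sentences.* Let $\mathrm{Sol}(s,p)$ say that $p$ is a binary sequence of length $s+1$ that satisfies $\rho_t$ for each $t\le s$ for which the computation of $\rho_t$ converges. For standard $s$ it defines $P_s$ in $M$. For each standard $t$, EA proves that if $s\ge\underline t$ and $\mathrm{Sol}(s,p)$, then $p_0,\dots,p_t$ satisfy $\rho_t$.

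Choose arithmetical formulae with the following meanings in $M$, for standard $s$:

- $\mathrm{Fin}(s,x)$: $x$ codes a subset of $A_s$ of standard size;
- $\Lambda(s,i,x)$: $\mathrm{Fin}(s,x)$ holds, $i\le s$, and coordinate $i$ of $\ell_{P_s}(x)$ is $0$.

We assume nothing about their behaviour elsewhere. Let $\mathrm{Good}(s)$ be the conjunction of the following two statements.

- (G1) The class $\mathrm{Fin}(s,\cdot)$ contains the empty set and is closed under binary unions. For $x,y$ in this class and $i\le s$, if $\Lambda(s,i,x)$ then $\Lambda(s,i,x\cup y)$.
- (G2) For every $x$ in this class there is $p$ such that $\mathrm{Sol}(s,p)$ and $\forall i\le s\,(p_i=0\leftrightarrow\Lambda(s,i,x))$.

By Lemma 3.3, $M\models\mathrm{Good}(s)$ for every standard $s$.

Let $\mu_n(s)$ be the formula
$$\xi_n(s)\wedge\forall y<s\,\neg\xi_n(y)\wedge\mathrm{Good}(s).$$
Using a new unary predicate $C$, put
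$$\eta_{n,i}:=\mathrm{EA}\wedge\exists x\,\Bigl(\forall y\,(C(y)\leftrightarrow y=x)\wedge\forall s\,\bigl(\mu_n(s)\to\mathrm{Fin}(s,x)\wedge\Lambda(s,\underline i,x)\bigr)\Bigr),$$
$$\gamma_{n,i}:=(\eta_{n,i}\sqcup\tau_n)\sqcap\beta.$$

The pp-formulae that hold in $\mathcal D$ under the assignment $x_i\mapsto\gamma_{n,i}$ form an r.e. set, uniformly in $n$. List them computably as $\varphi_{n,0},\varphi_{n,1},\dots$, padding the list so that the free variables of $\varphi_{n,t}$ are among $x_0,\dots,x_t$. Satisfaction in $K_t$ is decidable uniformly in $t$. So the recursion theorem gives an $n$ such that, for all $t$,
$$\{n\}(t)=\begin{cases}0&\text{if }K_t\models\varphi_{n,t}(x_0,\dots,x_t),\\1&\text{otherwise.}\end{cases}$$
Fix this $n$ and omit it from $\eta_{n,i}$, $\gamma_{n,i}$ and $\varphi_{n,t}$.

*Claim 1. The function $\{n\}$ is identically $0$.*

Suppose $s$ is least with $\{n\}(s)=1$. Then $\mu_n$ defines $\{s\}$ in $M$. Take the graphs $H_p$, $p\in P_s$, of Lemma 3.3, and identify each with a copy inside $A_s$. Let $M_p$ be $M$ with constants for the elements of $H_p$, and write $v_p$ for $v_{M_p}$.

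If $p\le q$, then $H_p$ contains a copy of $H_q$. By Lemma 3.2(2), $M_p$ defines every sentence that $M_q$ defines. Thus
$$v_p(\delta)\le v_q(\delta)\qquad\text{for all }p\le q\text{ and }\delta\in\mathcal D. \tag{3}$$

For $i\le s$, the structure $M_p$ defines $\eta_i$ iff some element $x$ definable in $M_p$ satisfies $\mathrm{Fin}(s,x)\wedge\Lambda(s,i,x)$. Such an $x$ has standard size, so each of its members is definable, using the order. Hence $x\subseteq H_p$ by Lemma 3.2(3). Then $p\le\ell_{P_s}(x)$, and so $p_i=0$. Conversely, if $p_i=0$, the code of $H_p$ is such an element. Therefore $v_p(\eta_i)=p_i$.

By Facts 2.2 and 2.3, $v_p(\tau_n)=0$ and $v_p(\beta)=1$. Hence $v_p(\gamma_i)=p_i$ for $i\le s$.

Now put $r(\delta)(\mathbf 0)=0$, $r(\delta)(\mathbf 1)=1$, and $r(\delta)(p)=v_p(\delta)$ for all other $p\in P_s$. By (2), (3) and Lemma 2.1, $r$ is a homomorphism $\mathcal D\to K_s$. It sends $\gamma_i$ to $x_i$ for $i\le s$. Since $\mathcal D\models\varphi_s(\gamma_0,\dots,\gamma_s)$, we get $K_s\models\varphi_s(x_0,\dots,x_s)$. This contradicts $\{n\}(s)=1$.

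*Claim 2. The $\gamma_i$ satisfy every equation $\rho_t$.*

The map $\delta\mapsto(\delta\sqcup\tau_n)\sqcap\beta$ is a homomorphism, so it suffices to treat the $\eta_i$. By Lemma 2.1, we must show for each structure $\mathcal A$ that the values $v_{\mathcal A}(\eta_0),\dots,v_{\mathcal A}(\eta_t)$ satisfy $\rho_t$.

If no element of $\mathcal A$ satisfies $\mu_n$, all these values are $0$, and a constant vector satisfies every lattice equation.

Otherwise a unique $s$ satisfies $\mu_n$. It is nonstandard by Claim 1, and $\mathrm{Good}(s)$ holds. For each $i\le t$ with $v_{\mathcal A}(\eta_i)=0$, choose a definable element satisfying $\mathrm{Fin}(s,\cdot)\wedge\Lambda(s,i,\cdot)$. Let $x$ be the union of these finitely many coded sets. It is definable, and (G1) gives $\mathrm{Fin}(s,x)$. Moreover,
$$\mathcal A\models\Lambda(s,i,x)\iff v_{\mathcal A}(\eta_i)=0\qquad(i\le t).$$
The implication from right to left is (G1), and the other holds because $x$ is definable. By (G2), the values $v_{\mathcal A}(\eta_i)$, $i\le t$, are the first coordinates of some $p$ with $\mathrm{Sol}(s,p)$. Since $s>t$, they satisfy $\rho_t$.

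By Claim 2, $x_i\mapsto\gamma_i$ extends to a homomorphism $f:K\to\mathcal D$. By Claim 1, every pp-formula true of the $\gamma_i$ is true of the $x_i$ in some $K_t$, and hence in $K$. All elements of $K$ are terms in the generators, so $f$ is pure. Its range lies in $[\tau_n\sqcap\beta,\beta]$, which is contained in cDEF by Claim 1, Fact 2.2 and convexity. ∎

The Main Theorem does not assume that the pp-types are *uniformly* r.e. The next lemma removes the need for uniformity.

**Lemma 3.5.** *There is an r.e. presented distributive lattice $K^*$ into which every countable distributive lattice with r.e. pp-types embeds purely.*

*Proof.* We rewrite conjunctions and existential quantifications of pp-formulae as pp-formulae in a fixed effective way. Let $W^m_e$ be the $e$-th r.e. set of pp-formulae in $y_0,\dots,y_m$, and let $W^m_{e,t}$ be its finite part at stage $t$.

For finite sequences $u$ of natural numbers we define uniformly r.e. sets $\Phi_u$. Let $\Phi_\emptyset$ consist of all pp-sentences; these hold in every lattice. For $u$ of length $m$, put
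$$\Phi_{u^\frown e}=\bigcup\Bigl\{W^m_{e,t}:\ \exists y_m\bigwedge W^m_{e,t}\in\Phi_u\Bigr\}.$$
These sets have the following property:

(†) for each nonempty finite $\Psi\subseteq\Phi_{u^\frown e}$, some member of $\Phi_u$ implies $\exists y_m\bigwedge\Psi$.

The lattice $K^*$ has a generator $x_u$ for each nonempty $u$. Let $\bar x_u$ list the generators indexed by the nonempty initial segments of $u$. For each $\varphi\in\Phi_u$, add fresh generators as witnesses for $\varphi(\bar x_u)$, and add the corresponding equations as relations. This is an r.e. presentation.

Let $K=\{k_0,k_1,\dots\}$ have r.e. pp-types. Choose $e_m$ so that $W^m_{e_m}$ is the pp-type of $(k_0,\dots,k_m)$, and put $u_m=(e_0,\dots,e_m)$. By induction, $\Phi_{u_m}$ is exactly this type. In particular, $k_m\mapsto x_{u_m}$ is a well-defined homomorphism.

Suppose $K^*\models\varphi(\bar x_{u_m})$. This follows from finitely many relations. They come from finite sets $\Psi_u\subseteq\Phi_u$, where $u$ ranges over a finite tree containing $u_m$. Working from the leaves to the root, use (†) to enlarge these sets so that $\bigwedge\Psi_u$ implies $\exists y_{|u|}\bigwedge\Psi_{u^\frown e}$ for every child $u^\frown e$ in the tree.

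Now work from the root to the leaves, assigning values in $K$ to the $x_u$ so that each $\Psi_u$ is satisfied. On the distinguished branch, give $x_{u_j}$ the value $k_j$. Off the branch, use the implications just arranged. Finally, assign suitable values to the witness generators. The finitely many relations all hold under this assignment, so $K\models\varphi(k_0,\dots,k_m)$. ∎

*Proof of the Main Theorem, part 1.* A finite tuple from $L$ lies in an interval of $\mathcal D$ that is contained in $L$. By the retraction (1), its pp-type in $L$ equals its pp-type in $\mathcal D$, which is r.e. This proves necessity. For sufficiency, compose the embeddings of Lemma 3.5 and Proposition 3.4. ∎

**Corollary 3.6.** *Let $\theta$ be quantifier-free and let $\psi$ be a finite disjunction of pp-formulae. Then $\forall\bar x\,(\theta\to\psi)$ holds in* cDEF *iff it holds in all distributive lattices. The set of such sentences true in* cDEF *is decidable.*

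*Proof.* A counterexample in a distributive lattice remains one in the finite sublattice it generates. That sublattice embeds purely into cDEF. For decidability, check the finitely many distributive lattices generated by a tuple of the length of $\bar x$. ∎

### 3.3 Retracts and Quotients

**Lemma 3.7.** *Let $f:K\to\mathcal D$ be pure, let $Q$ be a poset, and let $h:K\to\mathrm{Mon}(Q)$ be a homomorphism. Then $h=rf$ for some homomorphism $r:\mathcal D\to\mathrm{Mon}(Q)$.*

*Proof.* The space $\mathrm{Mon}(Q)^{\mathcal D}$ is compact in the product topology. Each of the requirements
$$r(fk)=h(k),\qquad r(\gamma\sqcap\delta)=r(\gamma)\sqcap r(\delta),\qquad r(\gamma\sqcup\delta)=r(\gamma)\sqcup r(\delta)$$
defines a closed subset. Finitely many requirements correspond to a system of equations with parameters from $K$ that is solvable in $\mathcal D$. By purity it is solvable in $K$, and $h$ carries a solution into $\mathrm{Mon}(Q)$. So these closed sets have the finite intersection property. ∎

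*Proof of the Main Theorem, parts 2 and 3.* A finite distributive lattice has the form $\mathrm{Mon}(Q)$. Embed it by Proposition 3.4, apply Lemma 3.7 with $h=\mathrm{id}$, and restrict $r$ to $L$. This proves part 2.

For part 3, apply Proposition 3.4 to the free distributive lattice on $x_0,x_1,\dots$, and let $\gamma_i\in L$ be the image of $x_i$. Let $Q$ be the poset of finite subsets of $\omega$. Lemma 3.7 gives a homomorphism $r:\mathcal D\to\mathrm{Mon}(Q)$ such that $r(\gamma_i)(Y)=1$ iff $i\in Y$. We modify $r$ so that each of its values depends on only finitely many coordinates.

List $\mathcal D$ as $\delta_0,\delta_1,\dots$. We choose distinct numbers $i_n$ and finite sets $Z_n$, starting with $Z_{-1}=\emptyset$. Write $I_n=\{i_0,\dots,i_{n-1}\}$. At step $n$, choose a finite $Z_n\supseteq Z_{n-1}$, disjoint from $I_n$, that maximizes the number of sets $J\subseteq I_n$ with $r(\delta_n)(J\cup Z_n)=1$. Then choose $i_n\notin I_n\cup Z_n$. Note that no $i_k$ belongs to any $Z_m$.

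By monotonicity and maximality, every finite $Y\supseteq Z_n$ satisfies
$$r(\delta_n)(Y)=r(\delta_n)\bigl((Y\cap I_n)\cup Z_n\bigr). \tag{4}$$
For $X\in Q$, put
$$r'(\delta)(X)=\lim_m\ r(\delta)\bigl(\{i_k:k\in X\}\cup Z_m\bigr).$$
Then $r'$ is a homomorphism, and $r'(\gamma_{i_k})$ is the $k$-th coordinate function. By (4), $r'(\delta_n)(X)$ depends only on $X\cap\{0,\dots,n-1\}$.

The monotone functions depending on finitely many coordinates form the free bounded distributive lattice on the coordinate functions. Given a countable bounded distributive lattice $K$, map these generators onto $K$ and compose with $r'$. The resulting homomorphism maps the $\gamma_{i_k}$, and hence $L$, onto $K$. ∎

## 4 Other Structural Properties

### 4.1 Intervals

We use a finite axiomatization device in the style of Kleene and of Craig and Vaught (see [PV]). Let $S$ be a new binary predicate. Let $U(z)$ say that $z$ codes a sentence, that $S$ satisfies Tarski's clauses for all subformulae of $z$ and all assignments, and that $S$ declares $z$ true. In the atomic clauses, a non-arithmetical relation symbol $R$ is read as $\{\bar x:S(\ulcorner R\urcorner,\langle\bar x\rangle)\}$. We take codes of symbols to be distinct from codes of formulae.

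**Lemma 4.1.** *Every sentence $\delta$ implying* EA *is mutually definable with $\mathrm{EA}\wedge U(\ulcorner\delta\urcorner)$.*

*Proof.* In a model of $\mathrm{EA}\wedge U(\ulcorner\delta\urcorner)$, external induction shows that $S$ correctly evaluates each subformula of $\delta$ under the indicated reading of its symbols. So that reading makes $\delta$ true. Conversely, a model of $\delta$ defines a suitable $S$ by a finite disjunction over the symbols and subformulae of $\delta$. ∎

The next lemma applies the precompleteness argument that Visser introduced for $\Sigma_n$ sentences (see [AS]).

**Lemma 4.2** (Interpolation lemma). *Fix $\alpha\le\beta$. From indices of partial computable sequences $(\delta_n)$ and $(\varepsilon_n)$ one can compute $\gamma\in[\alpha,\beta]$ with the following property. If both sequences are total and lie in $[\alpha,\beta]$, then for all $n$,*
$$\delta_n\sqcap\varepsilon_0\sqcap\dots\sqcap\varepsilon_{n-1}\ \le\ \gamma\ \le\ \delta_0\sqcup\dots\sqcup\delta_n\sqcup\varepsilon_n.$$

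*Proof.* Let $\gamma_{e,n}$ be the image under (1) of the sentence
$$\mathrm{EA}\wedge\forall z\,\bigl(\{\underline e\}(\underline n)=z\to U(z)\bigr).$$
By Lemma 4.1, if $\{e\}(n)$ codes a sentence in $[\alpha,\beta]$, then $\gamma_{e,n}$ is mutually definable with it. The recursion theorem gives, effectively in the two indices, an $e$ such that
$$\{e\}(n)\simeq\ulcorner\delta_n\sqcup(\varepsilon_n\sqcap\gamma_{e,n+1})\urcorner.$$
Under the hypothesis, $\gamma_{e,n}=\delta_n\sqcup(\varepsilon_n\sqcap\gamma_{e,n+1})$ holds in $\mathcal D$ for all $n$. Unfolding these equations gives both inequalities for $\gamma=\gamma_{e,0}$. ∎

An *r.e. Boolean algebra* is one given by computable operations and an r.e. equality relation. Let $\mathcal I$ be the lattice of r.e. ideals of the Lindenbaum algebra of PA. We use two published results.

- Any two r.e. Boolean algebras in which the classes of $0$ and $1$ are effectively inseparable are computably isomorphic (Pour-El and Kripke [PK]; see also [MS, Sh]).
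- True arithmetic is many-one reducible to the first-order theory of $\mathcal I$. This is Nies's theorem [Ni] on effectively dense Boolean algebras, applied to the Lindenbaum algebra of PA.

**Theorem 4.3.** *Let $\alpha<\beta$ in* DEF.

1. *The interval $[\alpha,\beta]$ contains a countable atomless Boolean algebra with bounds $\alpha$ and $\beta$, but is not itself a Boolean algebra.*
2. *The first-order theories of $[\alpha,\beta]$, of* cDEF *and of* DEF *are recursively isomorphic to true arithmetic.*

*Proof.* Let $V$ be the r.e. theory consisting of $\alpha$ and the negations of all translations of $\beta$ into the language of $\alpha$. It is consistent by Lemma 2.1. For an arithmetical sentence $\varphi$, put
$$\hat\varphi=(\alpha\wedge\varphi)\sqcap\beta\in[\alpha,\beta].$$

Call a structure *relevant* if it defines $\alpha$ but not $\beta$. For every other structure $\mathcal A$, the map $v_{\mathcal A}$ is constant on the interval. A relevant structure defines $\hat\varphi$ iff it satisfies $\varphi$. The arithmetical reducts of relevant structures are exactly those of models of $V$. Hence $\varphi\mapsto\hat\varphi$ embeds the dual of the algebra of arithmetical sentences modulo $V$ into $[\alpha,\beta]$, preserving bounds. That algebra is atomless by Rosser's theorem.

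Let $B$ be the algebra of all complemented elements of $[\alpha,\beta]$, and write $c^*$ for the complement of $c$. Complementary pairs can be enumerated, so $B$ is an r.e. Boolean algebra. The arithmetical sentences provable and refutable in $V$ are effectively inseparable. By the embedding above, so are the classes of $0$ and $1$ in $B$. Thus the r.e. ideals of $B$ form a lattice isomorphic to $\mathcal I$.

For $\gamma\in[\alpha,\beta]$, the set $I_\gamma=\{c\in B:c\le\gamma\}$ is an r.e. ideal. We claim that every r.e. ideal $J$ has this form. Choose a computable nondecreasing sequence $(\delta_n)$ cofinal in $J$. By Lemma 4.2 and the recursion theorem, there are $\gamma$ and a computable enumeration $(c_n)$ of $I_\gamma$ such that the inequalities of that lemma hold with $\varepsilon_n=c_n^*$. The enumeration is total because $\alpha\in I_\gamma$, whatever $\gamma$ is.

The upper bound gives $c_n\le\gamma\le\delta_n\sqcup c_n^*$, so $c_n\le\delta_n$. Hence $I_\gamma\subseteq J$. The lower bound gives
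$$\delta_n\sqcap c_0^*\sqcap\dots\sqcap c_{n-1}^*\le\gamma.$$
Since each $c_i\le\gamma$, it follows that $\delta_n\le\gamma$. Hence $J\subseteq I_\gamma$, and the claim is proved.

The Lindenbaum algebra of PA has a nonprincipal r.e. ideal, generated by a strictly increasing sequence obtained by iterating Rosser's theorem. So some $I_\gamma$ is nonprincipal, and this $\gamma$ has no complement. This proves (1).

The relation $I_\gamma\subseteq I_{\gamma'}$ is first-order definable in $[\alpha,\beta]$. So one fixed interpretation yields a copy of $\mathcal I$ in every nondegenerate interval. By Nies's theorem, true arithmetic reduces to the theory of each such interval. Quantifying over all $\alpha<\beta$ gives reductions to the theories of cDEF and DEF. The converse reductions exist because all these orders have arithmetical presentations. Padding and Myhill's theorem give (2). ∎

### 4.2 Limits of the Main Theorem

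Every computable distributive lattice embeds purely into cDEF. It need not be a retract.

**Proposition 4.4.** *Let $K$ be the computable bounded lattice of pairs $(u,w)$ of eventually constant binary sequences with $\lim u\le\lim w$, ordered coordinatewise. Then $K$ is not a retract of* cDEF.

*Proof.* Suppose $f:K\to\mathrm{cDEF}$ and $rf=\mathrm{id}$. Let $\alpha$ and $\beta$ be the images of the bounds of $K$, and let $\zeta=f(\mathbf 0,\mathbf 1)$. Within $[\alpha,\beta]$, enumerate computably all $\delta_n$ with $\delta_n\sqcap\zeta=\alpha$ and all $\varepsilon_n$ with $\varepsilon_n\sqcup\zeta=\beta$.

Distributivity gives $\delta_m\le\varepsilon_n$ for all $m,n$. So Lemma 4.2 gives $\gamma$ with $\delta_n\le\gamma\le\varepsilon_n$ for all $n$. Then $r(\gamma)$ lies above every $(u,\mathbf 0)$ with $\lim u=0$, and below every $(\mathbf 1,w)$ with $\lim w=1$. This forces $r(\gamma)=(\mathbf 1,\mathbf 0)$, which is not in $K$. ∎

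By Theorem 4.3, ordinary universality holds in every nondegenerate interval. Under projective determinacy (PD), pure universality does not. Let $K_\diamond$ be the four-element Boolean lattice with a new top element added.

**Theorem 4.5** (PD). *There are $\alpha<\beta$ in* cDEF *such that $K_\diamond$ has no pure embedding into $[\alpha,\beta]$ and is not a homomorphic image of $[\alpha,\beta]$.*

The proof uses the following property of the model $M$ of Section 3.1. It is proved in the appendix.

**Lemma 4.6** (PD). *There is a formula of $\mathcal L_A\cup\{S\}$, defining from $z$ and $S$ a binary relation $\mathrm{Can}_z(S)$, with the following property. For each $z\in\omega$, all relations $S$ that are parameter-free definable in $M$ and satisfy $U(z)$ give the same relation $\mathrm{Can}_z(S)$, and this relation satisfies $U(z)$.*

*Proof of Theorem 4.5.* Let $\nu$ be the conjunction of EA with the following statement about binary predicates $S$ and $S'$:

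> For some $z$ with $\Omega(z)$, both $S$ and $S'$ satisfy $U(z)$, but either $\mathrm{Can}_z(S)\ne\mathrm{Can}_z(S')$ or $\mathrm{Can}_z(S)$ does not satisfy $U(z)$.

Fix $\beta_0\in\mathrm{cDEF}$ and put $\kappa=\nu\sqcap\beta_0$. By Lemma 4.6 and Fact 2.3, $M$ does not define $\kappa$. Thus $\kappa\not\le\mathrm{EA}$.

By the recursion theorem, choose $n$ such that $\{n\}(t)=1$ if $t$ codes a translation and a proof witnessing $\kappa\le\tau_n$, and $\{n\}(t)=0$ otherwise. If the value $1$ occurred, Fact 2.2 would give $\kappa\le\tau_n\le\mathrm{EA}$. So $\{n\}$ is identically $0$, and $\kappa\not\le\tau_n$. Put
$$\alpha=\tau_n\sqcap\beta_0,\qquad\beta=\alpha\sqcup\kappa.$$
Then $\alpha<\beta\le\beta_0$, and both lie in cDEF. A relevant structure, meaning one that defines $\alpha$ but not $\beta$, does not define $\nu$.

We show that for all $\gamma_1,\gamma_2\in[\alpha,\beta]$ there are $\delta_1,\delta_2\in[\alpha,\beta]$ with
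$$\gamma_i\le\delta_i,\qquad\delta_1\sqcap\delta_2=\gamma_1\sqcap\gamma_2,\qquad\delta_1\sqcup\delta_2=\beta. \tag{5}$$
Let $z=\ulcorner\gamma_1\vee\gamma_2\urcorner$, and let $\chi$ say that $\mathrm{Can}_z(S)$ declares $\gamma_1$ true. Put
$$\delta_1=(\mathrm{EA}\wedge U(\underline z)\wedge\chi)\sqcap\beta,\qquad \delta_2=(\mathrm{EA}\wedge U(\underline z)\wedge\neg\chi)\sqcap\beta.$$
Lemma 4.1 gives the middle equation in (5). In particular, both $\delta_i$ lie in $[\alpha,\beta]$.

In a relevant structure, $\Omega(\underline z)$ holds and $\nu$ is not defined. So all definable $S$ satisfying $U(\underline z)$ yield the same relation $\mathrm{Can}_z(S)$, and it satisfies $U(\underline z)$. Such a structure therefore cannot define both $\delta_1$ and $\delta_2$. If it defines $\delta_i$, then it defines $\gamma_i$ through $\mathrm{Can}_z(S)$. Lemma 2.1 now gives the rest of (5).

In $K_\diamond$, let $k_1,k_2$ be the atoms. If $y_i\ge k_i$ and $y_1\sqcap y_2=k_1\sqcap k_2$, then $y_i=k_i$, so $y_1\sqcup y_2\not\ge1$. By (5), the system
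$$y_i\ge k_i,\qquad y_1\sqcap y_2=k_1\sqcap k_2,\qquad y_1\sqcup y_2\ge1$$
becomes solvable under any embedding into $[\alpha,\beta]$. So no such embedding is pure. Property (5) also passes to homomorphic images, so $K_\diamond$ is not one. ∎

**Remark.** The sentence $\nu$ is constructed explicitly, and PD is used only to prove the $\Pi_1$ statement $\kappa\not\le\mathrm{EA}$. So the consistency of ZFC + PD suffices for Theorem 4.5.

## 5 Open Questions

Our proof of part 3 of the Main Theorem needs the target lattice to have bounds.

**Question 1.** Is every countable distributive lattice, bounded or not, a homomorphic image of cDEF?

**Question 2.** Does the Main Theorem hold in $\{\gamma\in\mathrm{cDEF}:\alpha\le\gamma\}$ for every $\alpha\in\mathrm{cDEF}$?

**Question 3.** Is Theorem 4.5 provable in ZFC?

Corollary 3.6 and Theorem 4.3 leave a gap between a decidable fragment and the full theory.

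**Question 4.** Is the $\forall\exists$-theory of cDEF decidable?

## Appendix: Canonical Solutions

We prove Lemma 4.6. Reals are elements of $2^\omega$. We use two consequences of PD [Mo, 6C and 7D].

- *Basis theorem.* For $n\ge1$, every nonempty lightface $\Sigma^1_{2n}$ set has a $\Delta^1_{2n}$ member.
- *Wadge's lemma.* For projective $X,Y\subseteq2^\omega$, either $X$ is a continuous preimage of $Y$, or $Y$ is a continuous preimage of the complement of $X$.

**Lemma A.1** (PD). *Let $\varphi(z,Y)$ be a formula of second-order arithmetic with a number variable $z$ and a predicate $Y$ for a set of reals. There is a formula of the same language that, from $z$ and any projective solution $Y$ of $\varphi(z,Y)$, defines a solution $Y_z$ depending only on $z$.*

*Proof.* Let $G_0(e,\bar u)$ be a universal $\Sigma^0_2$ relation on finite sequences of reals. Put
$$G_{j+1}(e,\bar u)\iff\exists w\,\neg G_j(e,\bar u,w).$$
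For $j\ge1$, the relation $G_j$ is universal for $\Sigma^1_j$. Let $\mathrm{Sat}_j$ be the join of $G_0,\dots,G_j$, coded as a set of reals. It is $\Sigma^1_j$ for $j\ge1$. The recursion equations give a single formula $\psi(j,Z)$ that holds iff $Z=\mathrm{Sat}_j$. For each fixed $k$, a single formula defines $\mathrm{Sat}_{j+k}$ from $j$ and $\mathrm{Sat}_j$.

Suppose $\varphi(z,\cdot)$ has a projective solution, and let $m\ge1$ be least such that it has a boldface $\boldsymbol\Sigma^1_m$ solution. Consider the pairs $(e,w)$ for which $\{u:G_m(e,w,u)\}$ is a solution. They form a nonempty lightface $\Sigma^1_{m+k'}$ set, where $k'$ depends only on $\varphi$. With $k=k'+1$, the basis theorem gives a $\Delta^1_{m+k}$ member. So there is a lightface $\Sigma^1_{m+k}$ solution. Let
$$Y_z=\{u:G_{m+k}(e,u)\}$$
for the least $e$ for which this set is a solution.

Now let $Y$ be any projective solution. Call $j$ *accessible* if $j=0$ or the complement of some continuous preimage of $Y$ satisfies $\psi(j,\cdot)$. Continuous maps are coded by reals. So accessibility is definable from $Y$, and one formula defines $\mathrm{Sat}_j$ from $Y$ and $j$ for all accessible $j$.

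If $1\le j<m$, then $Y$ is not $\boldsymbol\Sigma^1_j$, so it is not a continuous preimage of $\mathrm{Sat}_j$. By Wadge's lemma, $j$ is accessible. Therefore $m-1$ is the least accessible $j$ such that some set $\{u:G_{j+1}(e,w,u)\}$ is a solution. This defines $m$ and $\mathrm{Sat}_{m-1}$, then $\mathrm{Sat}_{m+k}$, and finally $Y_z$, uniformly from $z$ and $Y$. ∎

*Proof of Lemma 4.6.* Regard each $\mathrm{tp}_0(\bar b)$ as a real, using names for the $a_n$, and let
$$\mathcal T_k=\{\mathrm{tp}_0(\bar b):\bar b\in M^k\}.$$
By $\omega$-saturation, $\mathcal T_k$ consists of the complete $\Delta_0$-types over the $a_n$ that are consistent with $\mathrm{Th}(N)$ and bound all their variables by some $a_n$. Since $\mathrm{Th}(N)$ is arithmetical, so is $\mathcal T_k$.

For $Y\subseteq\mathcal T_2$, let $S_Y=\{(b,c):\mathrm{tp}_0(b,c)\in Y\}$. For each formula $\theta(\bar x)$ of $\mathcal L_A\cup\{S\}$ there is a second-order formula $\theta^*$ such that, for all $Y$ and $\bar b$,
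$$(M,S_Y)\models\theta(\bar b)\iff\theta^*(\mathrm{tp}_0(\bar b),Y).$$
To construct it, first arrange that $S$ is applied only to variables. Arithmetical atomic formulae are read off from the type. The formula $S(x_i,x_j)$ becomes the assertion that the corresponding restriction of the type lies in $Y$. Connectives are kept. By Lemma 3.1, a quantifier over $M$ becomes a quantifier over the extensions of the given type in the next set $\mathcal T_{k+1}$.

In particular, there is a second-order formula $\varphi(z,Y)$ saying that $Y\subseteq\mathcal T_2$ and $(M,S_Y)\models U(z)$. Also, every parameter-free definable $S\subseteq M^2$ equals $S_Y$ for the set $Y=\mathrm{tp}_0[S]$, and this set is projective.

In the other direction, $M$ defines $\omega$, codes every real (by $\omega$-saturation of $N$), and defines the relation "the formula with code $n$ belongs to $\mathrm{tp}_0(b,c)$". So every second-order formula about $\mathrm{tp}_0[S]$ can be evaluated in $(M,S)$ by a first-order formula.

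Apply Lemma A.1 to $\varphi$. Let $\mathrm{Can}_z(S)$ hold of $(b,c)$ iff $\mathrm{tp}_0(b,c)$ belongs to the set that the resulting formula defines from $z$ and $\mathrm{tp}_0[S]$. For every parameter-free definable $S$ satisfying $U(z)$, this relation is $S_{Y_z}$. It is independent of $S$ and satisfies $U(z)$. ∎
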